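# Entanglement Contours of Fermi Seas: Equidistribution, Fluctuations, and a Pointwise Widom Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the diagonal entries of functions of $d$-dimensional Toeplitz matrices whose symbol is the indicator of a set, the Fermi sea. We find their leading asymptotics far from the boundary, in every dimension and for every Fermi sea of finite perimeter. This is a pointwise counterpart of Widom's trace formula. It shows that the entanglement contour of a free Fermi gas is asymptotic to $\pi^2/3$ times its fluctuation contour, which proves a proportionality observed numerically by Frérot and Roscilde. Under a mild regularity condition, we also prove the inverse-distance law for the local Rényi-1 correlator and identify its constant.

## §1. Introduction

The entanglement entropy of free fermions in a region of diameter $L$ is the trace of a function of a Toeplitz or Wiener–Hopf operator. Its leading term has order $L^{d-1}\log L$. The coefficient is given by a formula conjectured by Widom (1982), connected to entanglement by Gioev and Klich (2006), and proved by Sobolev (2013, 2015) and Leschke, Sobolev, and Spitzer (2014). See Ma and Zheng (2026) for an extension to Schrödinger operators.

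A trace does not say where the entanglement resides. Chen and Vidal (2014) therefore introduced the *entanglement contour*, which for these systems is the diagonal of the same matrix. Frérot and Roscilde (2015) compared it numerically with the corresponding contour for the variance of the particle number. They found that the two appear to become proportional far from the boundary. The second contour is an ordinary density covariance, so such a relation makes the first one measurable.

A third diagonal arises in work of Divi, Lessa, and Wang (2026) on strong-to-weak symmetry breaking. They found that their *local Rényi-1 correlator* scales as the inverse of the distance to the boundary, whatever the dimension.

As far as we know, the asymptotics of these diagonals had not been proved. They do not follow from the trace formula: all the sites at macroscopic distance from the boundary together contribute only $O(L^{d-1})$, which is absorbed in its error term. We determine them here.

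Let $\mathbb T^d:=(\mathbb R/2\pi\mathbb Z)^d$ and let $\Gamma\subseteq\mathbb T^d$ be measurable. Let $K$ be the orthogonal projection on $\ell^2(\mathbb Z^d)$ with entries
$$K(x,y):=\frac1{(2\pi)^d}\int_\Gamma e^{ik\cdot(x-y)}\,dk .$$
For $A\subseteq\mathbb Z^d$, write $K_A$ for the compression of $K$ to $\ell^2(A)$. Given a continuous $h$ on $[0,1]$ with $h(0)=h(1)=0$, its **contour** is
$$c_h(A,x):=h(K_A)(x,x)\qquad(x\in A).$$
We also put
$$I(h):=\int_0^1\frac{h(t)}{t(1-t)}\,dt .$$
The three cases mentioned above are these.

| Contour | $h(t)$ | $I(h)$ |
|---|---|---|
| fluctuation contour $V(A,x)$ | $t(1-t)$ | $1$ |
| entanglement contour $S(A,x)$ | $-t\log t-(1-t)\log(1-t)$ | $\pi^2/3$ |
| local Rényi-1 correlator $\mathcal R(A,x)$ | $\sqrt{t(1-t)}$ | $\pi$ |

Suppose that $\Gamma$ has finite perimeter. Denote its reduced boundary, the Fermi surface, by $\partial^*\Gamma$, with outer unit normal $n(k)$ and surface measure $\sigma$. For an open set $\Lambda\subseteq\mathbb R^d$ and $x\in\Lambda$, define
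$$W(\Lambda,x):=\frac1{(2\pi)^{d+1}}\int_{\partial^*\Gamma}\ \int_{\{s\in\mathbb R\,:\,x+sn(k)\notin\Lambda\}}\frac{ds}{s^2}\ d\sigma(k). \tag{1.1}$$
Under the hypotheses listed below, we prove that if $x_R\in\mathbb Z^d$ and $x_R/R\to x$, then
$$\lim_{R\to\infty}R\,c_h\big(R\Lambda\cap\mathbb Z^d,\;x_R\big)=I(h)\,W(\Lambda,x). \tag{1.2}$$
When $\Lambda$ is convex, the inner integral in (1.1) equals $1/\ell_++1/\ell_-$, where $\ell_\pm$ are the distances from $x$ to $\partial\Lambda$ in the directions $\pm n(k)$. Formula (1.2) gives a precise local meaning to the picture of Swingle (2010), in which each point of the Fermi surface behaves as a one-dimensional chiral fermion moving along its normal.

**Example 1.1.** Let $d=1$, let $\Gamma$ be a nontrivial arc, and let $A:=(0,L)\cap\mathbb Z$. Far from both ends,
$$S(A,x)\sim\frac16\Big(\frac1x+\frac1{L-x}\Big),$$
as conformal field theory predicts.

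**Example 1.2.** Let $\Gamma$ be a disc of radius $k_F<\pi$, and let $A$ consist of the lattice points in the disc of radius $L$ about $0$. As $L-|x|\to\infty$,
$$S(A,x)\sim\frac{k_F}{12\pi\,(L^2-|x|^2)}\int_0^{2\pi}\sqrt{L^2-|x|^2\sin^2\theta}\;d\theta .$$
At the center, $S\sim k_F/(6L)$ and $\mathcal R\sim k_F/(2\pi L)$.

**Example 1.3.** Nearest-neighbor hopping on $\mathbb Z^2$ at half filling has $\Gamma=\{|k_1|+|k_2|<\pi\}$. For $A:=(0,L)^2\cap\mathbb Z^2$ and $x$ far from the boundary,
$$S(A,x)\sim\frac1{12}\sum_{a\in\{x_1,\,L-x_1\}}\ \sum_{b\in\{x_2,\,L-x_2\}}\frac1{\min(a,b)},$$
where the sum always has four terms. Thus the flat Fermi surface produces creases along the diagonals of the square.

Call $\Gamma$ **regular** if the $\epsilon$-neighborhood of its topological boundary has measure $O(\epsilon)$. This holds when the boundary is piecewise Lipschitz. Call $\Lambda$ **transverse at $x$** if, for $\sigma$-a.e. $k$, the line $x+\mathbb Rn(k)$ meets $\partial\Lambda$ in a set of length zero. Convex sets are transverse at all their points. We prove the following.

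- For every $\Gamma$ of finite perimeter and every transverse $\Lambda$, the spectral measure of $K_A$ at a site, weighted by $t(1-t)$ and rescaled, converges to a multiple of Lebesgue measure (Theorem 4.2).
- Formula (1.2) then holds whenever $|h(t)|\le C\,(t(1-t))^\alpha$ with $\alpha>1-1/d$. This includes the entanglement contour. If $\Gamma$ is regular, every $\alpha>0$ is allowed (Theorem 6.1).
- The convergence is uniform over all convex regions and all sites far from their boundaries (Theorem 6.2). For nondegenerate $\Gamma$, we get $S/V\to\pi^2/3$ uniformly, and also $\mathcal R/V\to\pi$ if $\Gamma$ is regular (Corollary 6.3).
- The entanglement contour at the center of a ball of radius $R$ is $O(1/R)$ iff $\Gamma$ has finite perimeter (Proposition 6.4).

Section 2 collects background. Section 3 solves a model problem on the line, and Section 4 reduces the general case to it. Section 5 controls the spectrum near $0$ and $1$, and Section 6 deduces the results on contours. Section 7 gives an application to determinantal processes, and Section 8 lists some questions.

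## §2. Background

We use the Fourier transform $\widehat u(k):=\sum_yu(y)e^{-ik\cdot y}$, under which $K$ becomes multiplication by $\chi:=\mathbf 1_\Gamma$. Inner products are linear in the second variable. We identify a bounded function with the operator of multiplication by it, and write $|\cdot|$ for Lebesgue measure.

For finite $A$, the reduced density matrix $\rho_A$ of the Fermi gas is a product over the eigenvectors of $K_A$, each being occupied with probability equal to its eigenvalue (Peschel (2003)). Hence $\sum_xS(A,x)$ is the von Neumann entropy of $\rho_A$. If $a_x$ is the annihilation operator at $x$, then expanding it in these eigenvectors gives
$$\operatorname{Tr}\big(\sqrt{\rho_A}\,a_x\sqrt{\rho_A}\,a_x^*\big)=\mathcal R(A,x).$$
These facts explain the names. Our proofs use only the matrix $K$.

Let $\mu_{A,x}$ be the spectral measure of $K_A$ at $\delta_x$, so that $c_h(A,x)=\int h\,d\mu_{A,x}$. Define
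$$d\nu_{A,x}(t):=t(1-t)\,d\mu_{A,x}(t).$$
The weight lets us work on the complement of $A$.

**Lemma 2.1.** *Let $Q:=\mathbf 1_{\mathbb Z^d\setminus A}$ and $x\in A$. For every continuous $g$ on $[0,1]$,*
$$\int g(1-t)\,d\nu_{A,x}(t)=\big\langle QK\delta_x,\;g(QKQ)\,QK\delta_x\big\rangle .$$
*In particular, $V(A,x)=\sum_{y\notin A}|K(x,y)|^2$.*

*Proof.* Put $P:=1-Q$ and $J:=QKP$. Since $K^2=K$, we have $J^*J=K_A(1-K_A)$ and $J(1-K_A)=(QKQ)J$. This gives the identity for polynomials, and the general case follows by uniform approximation. ∎

We need four standard facts about perimeter; see Ambrosio, Fusco, and Pallara (2000), Chapter 3. They hold on the torus as in $\mathbb R^d$. Write $\operatorname{Per}(\Gamma):=\sigma(\partial^*\Gamma)$.

**(P1)** A set $\Gamma$ has finite perimeter iff $|\Gamma\triangle(\Gamma+a)|=O(|a|)$. In that case, $|\Gamma\triangle(\Gamma+a)|\le|a|\operatorname{Per}(\Gamma)$ for all $a\in\mathbb R^d$.

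In particular, regular sets have finite perimeter. The other three facts assume finite perimeter.

**(P2)** For smooth $g$ and $a\in\mathbb R^d$, we have $\int_\Gamma a\cdot\nabla g=\int_{\partial^*\Gamma}g\,(a\cdot n)\,d\sigma$.

**(P3)** For $p\in\partial^*\Gamma$, the functions $z\mapsto\chi(p+\epsilon z)$ converge in $L^1_{\rm loc}(\mathbb R^d)$ to $\mathbf 1_{\{n(p)\cdot z<0\}}$ as $\epsilon\downarrow0$.

**(P4)** If $d\ge2$ and $\Gamma$ fills a fraction $\theta$ of an open cube $D$ of side $\ell$, then
$$\min(\theta,1-\theta)^{1-1/d}\,\ell^{d-1}\le C_d\,\sigma(D\cap\partial^*\Gamma).$$

## §3. The Model on a Line

Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R)$ onto the functions whose Fourier transforms vanish on $(0,\infty)$. Away from the diagonal, it has the convolution kernel
$$\omega(s):=\frac1{2\pi is}.$$
The factor $I(h)$ in (1.2) comes from the following identity.

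**Proposition 3.1.** *If $E\subseteq\mathbb R$ is measurable and avoids a neighborhood of $0$, then for every $j\ge0$,*
$$\big\langle\mathbf 1_E\omega,\;(\mathbf 1_E\Pi)^j\,\mathbf 1_E\omega\big\rangle=\frac1{j+1}\cdot\frac1{4\pi^2}\int_E\frac{ds}{s^2}.$$

For finite unions of intervals, the compression of $\Pi$ has a known explicit diagonalization; see Koppelman and Pincus (1959) and Casini and Huerta (2009). We give a direct proof for all $E$. It uses analytic functions of the Cauchy transform of an indicator, an idea familiar from the theorem of Stein and Weiss (1959).

*Proof.* The unitary operator $(Uf)(x):=x^{-1}f(-1/x)$ takes $1/(s-w)$ to a multiple of $1/(x+1/w)$. The functions $1/(s-w)$ with $\operatorname{Im}w>0$ span a dense subspace of the range of $\Pi$, and those with $\operatorname{Im}w<0$ do the same for its kernel. Since $w$ and $-1/w$ lie in the same half-plane, $U$ commutes with $\Pi$.

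Let $D:=\{x:-1/x\in E\}$. Then $U\mathbf 1_EU^{-1}=\mathbf 1_D$ and $U(\mathbf 1_E\omega)=-\mathbf 1_D/(2\pi i)$. Also $|D|=\int_Es^{-2}\,ds<\infty$. Thus we must show that
$$\int(\mathbf 1_D\Pi)^j\,\mathbf 1_D=\frac{|D|}{j+1}. \tag{3.1}$$

Put $F:=\Pi\mathbf 1_D$ and $G:=F-\mathbf 1_D$. By the theorem of M. Riesz, both lie in $L^p$ for all $1<p<\infty$. Their Fourier transforms are supported in $(-\infty,0]$ and $[0,\infty)$, respectively. Hence so are those of $F^l$ and $G^l$ for $l\ge1$. Therefore
$$\Pi(F^l)=F^l\quad\text{and}\quad\Pi(G^l)=0\qquad(l\ge1).$$
When $l\ge2$, these powers are integrable. Their Fourier transforms are then continuous and vanish on a half-line, whence
$$\int F^l=\int G^l=0\qquad(l\ge2). \tag{3.2}$$

Let $p_0:=1$ and $p_j(z):=z(z+1)\cdots(z+j-1)/j!$. Then $p_{j+1}(z)-p_{j+1}(z-1)=p_j(z)$. Since $G=F-1$ on $D$ and $G=F$ elsewhere,
$$\mathbf 1_D\,p_j(F)=p_{j+1}(F)-p_{j+1}(G). \tag{3.3}$$
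As $p_{j+1}(0)=0$, applying $\Pi$ gives $\Pi\big(\mathbf 1_Dp_j(F)\big)=p_{j+1}(F)$. By induction, $(\mathbf 1_D\Pi)^j\mathbf 1_D=\mathbf 1_Dp_j(F)$.

Now integrate (3.3). By (3.2), only the linear term of $p_{j+1}$ contributes. Its coefficient is $1/(j+1)$, and $F-G=\mathbf 1_D$. This proves (3.1). ∎

## §4. Equidistribution

We place the site at the origin and let the region vary. Throughout, $R\to\infty$ along an arbitrary sequence.

**Definition 4.1.** Let $\Lambda\subseteq\mathbb R^d$ be open. Sets $A_R\subseteq\mathbb Z^d$ have **limit shape** $\Lambda$ if both of the following hold.

(i) For each compact $F\subset\Lambda$, we have $RF\cap\mathbb Z^d\subseteq A_R$ for all large $R$.

(ii) For each compact $F\subset\mathbb R^d\setminus\overline\Lambda$, we have $RF\cap A_R=\emptyset$ for all large $R$.

For instance, if $x_R/R\to x$, then the sets $(R\Lambda\cap\mathbb Z^d)-x_R$ have limit shape $\Lambda-x$. We do not require $\Lambda$ to be bounded or connected.

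**Theorem 4.2.** *Let $\Gamma$ have finite perimeter. Let $A_R$ have limit shape $\Lambda$, where $0\in\Lambda$ and $\Lambda$ is transverse at $0$. Then $R\,\nu_{A_R,0}$ converges weakly to $W(\Lambda,0)$ times Lebesgue measure on $[0,1]$.*

We shall compute moments, first with a smooth function in place of the indicator of $\mathbb Z^d\setminus A_R$. The Fermi surface enters through the next lemma. For subsets of $\mathbb R^d$, it is due to Galerne (2011) when $m=1$ and to Kiderlen and Rataj (2018) in general. We include a proof for the torus.

**Lemma 4.3.** *Let $\Gamma$ have finite perimeter, let $\eta_0:=0$, and let $\eta_1,\dots,\eta_m\in\mathbb R^d$. Then*
$$\lim_{\epsilon\downarrow0}\frac1\epsilon\Big(|\Gamma|-\int_{\mathbb T^d}\prod_{j=0}^m\chi(k+\epsilon\eta_j)\,dk\Big)=\int_{\partial^*\Gamma}\max_{0\le j\le m}n\cdot\eta_j\;d\sigma .$$
*For each $\epsilon$, the quotient lies between $0$ and $\operatorname{Per}(\Gamma)\sum_j|\eta_j|$.*

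*Proof.* Put $g_j(k):=\prod_{i<j}\chi(k+\epsilon\eta_i)$. Since $g_j$ vanishes off $\Gamma$ for $j\ge1$, telescoping shows that the quotient is the sum over $1\le j\le m$ of
$$\frac1\epsilon\int g_j(k)\big(\chi(k)-\chi(k+\epsilon\eta_j)\big)\,dk . \tag{4.1}$$
The stated bound follows from (P1).

Let $\beta$ be a smooth probability density supported in the unit ball. For $\delta>0$, put $\widetilde g_j(k):=\int g_j(k+\epsilon\delta z)\beta(z)\,dz$. By (P1),
$$\|g_j-\widetilde g_j\|_1\le m\epsilon\delta\operatorname{Per}(\Gamma).$$
So replacing $g_j$ by $\widetilde g_j$ changes (4.1) by at most $m\delta\operatorname{Per}(\Gamma)$. After this replacement, (P2) turns (4.1) into
$$\frac1\epsilon\int_\Gamma\big(\widetilde g_j(k)-\widetilde g_j(k-\epsilon\eta_j)\big)\,dk=\int_{\partial^*\Gamma}(n(p)\cdot\eta_j)\int_0^1\widetilde g_j(p-t\epsilon\eta_j)\,dt\,d\sigma(p).$$

Write $M_j:=\max_{i\le j}n(p)\cdot\eta_i$, which is nonnegative. By (P3),
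$$\lim_{\epsilon\downarrow0}\widetilde g_j(p-t\epsilon\eta_j)=\int\mathbf 1_{\{\delta\,n\cdot z\,<\,t\,n\cdot\eta_j-M_{j-1}\}}\,\beta(z)\,dz .$$
Let $\epsilon\downarrow0$ and then $\delta\downarrow0$. Bounded convergence shows that (4.1) tends to
$$\int_{\partial^*\Gamma}(n\cdot\eta_j)\int_0^1\mathbf 1_{\{t\,n\cdot\eta_j>M_{j-1}\}}\,dt\,d\sigma=\int_{\partial^*\Gamma}(M_j-M_{j-1})\,d\sigma .$$
Summing over $j$ finishes the proof. ∎

Let $\mathcal A$ be the class of smooth real functions on $\mathbb R^d$ that vanish near $0$ and are constant outside a compact set. For $q\in\mathcal A$, write $q^R(y):=q(y/R)$ for $y\in\mathbb Z^d$. For a unit vector $n$, write $q^n(s):=q(sn)$ for $s\in\mathbb R$. Define
$$T_R(q_1,\dots,q_m):=R\,\big\langle K\delta_0,\;q_1^RKq_2^R\cdots Kq_m^R\,K\delta_0\big\rangle,$$
$$T_n(q_1,\dots,q_m):=\big\langle\omega,\;q_1^n\,\Pi\,q_2^n\cdots\Pi\,q_m^n\,\omega\big\rangle .$$
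The second expression makes sense because $q_1^n$ and $q_m^n$ vanish near the singularity of $\omega$.

**Lemma 4.4.** *If $\Gamma$ has finite perimeter and $q_1,\dots,q_m\in\mathcal A$, then*
$$\lim_{R\to\infty}T_R(q_1,\dots,q_m)=\frac1{(2\pi)^{d-1}}\int_{\partial^*\Gamma}T_{n(k)}(q_1,\dots,q_m)\,d\sigma(k).$$

*Proof.* Write $q_j(y)=\int e^{i\xi\cdot y}\,d\lambda_j(\xi)$, where $\lambda_j$ is a point mass at $0$ plus a measure with a Schwartz density. Since $q_j$ and its gradient vanish at $0$, we have $\int d\lambda_j=0$ and $\int\xi\,d\lambda_j=0$. Hence $\lambda:=\lambda_1\times\cdots\times\lambda_m$ annihilates all affine functions of $(\xi_1,\dots,\xi_m)$.

Put $\eta_0:=0$ and $\eta_j:=-(\xi_1+\dots+\xi_j)$. Multiplication by $e^{ia\cdot y}$ takes $\widehat u(k)$ to $\widehat u(k-a)$. Therefore
$$T_R(q_1,\dots,q_m)=\frac R{(2\pi)^d}\int\Big(\int_{\mathbb T^d}\prod_{j=0}^m\chi(k+\eta_j/R)\,dk-|\Gamma|\Big)\,d\lambda .$$
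By Lemma 4.3 and dominated convergence, this tends to
$$-\frac1{(2\pi)^d}\int_{\partial^*\Gamma}\int\max_j\,n\cdot\eta_j\;d\lambda\;d\sigma . \tag{4.2}$$

We now compute $T_n$ in the same way. Let $\Pi_\epsilon$ be the Fourier multiplier on $\mathbb R$ with symbol $\chi_\epsilon(u):=e^{\epsilon u}\mathbf 1_{\{u<0\}}$. Its convolution kernel is $\omega_\epsilon(s)=1/(2\pi(\epsilon+is))$. As $\epsilon\downarrow0$, the contractions $\Pi_\epsilon$ tend strongly to $\Pi$, and $\omega_\epsilon\to\omega$ in $L^2$ outside any neighborhood of $0$. With $b_j:=n\cdot\eta_j$ and $M:=\max_jb_j$, it follows that
$$T_n(q_1,\dots,q_m)=\lim_{\epsilon\downarrow0}\frac1{2\pi}\iint\prod_{j=0}^m\chi_\epsilon(u+b_j)\,du\,d\lambda=\lim_{\epsilon\downarrow0}\frac1{2\pi}\int\frac{e^{-\epsilon\sum_j(M-b_j)}-1}{(m+1)\epsilon}\,d\lambda .$$
In the last step we subtracted a constant, which $\lambda$ annihilates.

Let $\bar b$ be the average of $b_0,\dots,b_m$. The last integrand tends to $\bar b-M$ and is bounded in absolute value by $M-\bar b$. Since $\bar b$ is linear in the $\xi_j$, we obtain $T_n=-\frac1{2\pi}\int M\,d\lambda$. Comparison with (4.2) proves the lemma. ∎

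*Proof of Theorem 4.2.* Let $Q:=\mathbf 1_{\mathbb Z^d\setminus A_R}$ and $w_j:=\sqrt R\,(QK)^j\delta_0$. By Lemma 2.1,
$$R\int(1-t)^j\,d\nu_{A_R,0}(t)=\langle w_1,w_{j+1}\rangle .$$
It suffices to show that this tends to $W(\Lambda,0)/(j+1)$ for every $j\ge0$.

For $\delta>0$, let
$$Z_\delta:=\{y:\operatorname{dist}(y,\partial\Lambda)<\delta\}\cup\{y:|y|>1/\delta\}.$$
Its complement is the union of a compact subset of $\Lambda$ and a compact subset of $\mathbb R^d\setminus\overline\Lambda$. Choose a smooth, compactly supported $q:\mathbb R^d\to[0,1]$ that equals $0$ on the first of these sets and $1$ on the second. Choose a smooth $e:\mathbb R^d\to[0,1]$ that equals $1$ on $Z_\delta$ and $0$ off $Z_{2\delta}$. These functions have the following properties.

(a) There is an $r>0$ such that, for all small $\delta$, both $q$ and $e$ vanish on $\{|y|\le r\}$. In particular, $q,e\in\mathcal A$.

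(b) For fixed $\delta$ and all large $R$, we have $|Q-q^R|\le e^R$ pointwise. This is Definition 4.1.

(c) As $\delta\downarrow0$, we have $e\to0$ and $q\to\mathbf 1_{\mathbb R^d\setminus\Lambda}$ at every point outside $\partial\Lambda$.

Put $w_j':=\sqrt R\,(q^RK)^j\delta_0$. Fix a nonnegative $q_*\in\mathcal A$ that equals $1$ on $\{|y|>r\}$. By (a) and (b), for $j\ge1$ and large $R$, both $\|w_j\|^2$ and $\|w_j'\|^2$ are at most $T_R(q_*)$. By Lemma 4.4, this is bounded, and it does not depend on $\delta$.

Telescoping and (b) give
$$\|w_j-w_j'\|\le\sum_{i=0}^{j-1}\sqrt R\,\big\|e^RK(q^RK)^i\delta_0\big\| .$$
The square of the $i$th summand is $T_R(q,\dots,q,e^2,q,\dots,q)$, with $i$ copies of $q$ on each side. By Lemma 4.4, it converges to
$$\frac1{(2\pi)^{d-1}}\int_{\partial^*\Gamma}\big\|e^n(\Pi q^n)^i\omega\big\|^2\,d\sigma . \tag{4.3}$$

Let $E_n:=\{s:sn\notin\Lambda\}$. By (c) and transversality, for $\sigma$-a.e. $k$ we have $e^n\to0$ and $q^n\to\mathbf 1_{E_n}$ a.e. on $\mathbb R$, where $n=n(k)$. The corresponding multiplication operators thus converge strongly. By (a), we may replace $\omega$ by the fixed $L^2$ function $\omega\mathbf 1_{\{|s|>r\}}$. Hence (4.3) tends to $0$ with $\delta$, by bounded convergence. We conclude that
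$$\lim_{\delta\downarrow0}\ \limsup_{R\to\infty}\big|\langle w_1,w_{j+1}\rangle-\langle w_1',w_{j+1}'\rangle\big|=0 .$$

Finally, $\langle w_1',w_{j+1}'\rangle=T_R(q^2,q,\dots,q)$, with $j$ copies of $q$ after $q^2$. Lemma 4.4 and the same strong convergence yield
$$\lim_{\delta\downarrow0}\lim_{R\to\infty}\langle w_1',w_{j+1}'\rangle=\frac1{(2\pi)^{d-1}}\int_{\partial^*\Gamma}\big\langle\mathbf 1_{E_n}\omega,\,(\mathbf 1_{E_n}\Pi)^j\mathbf 1_{E_n}\omega\big\rangle\,d\sigma .$$
By Proposition 3.1, this equals $W(\Lambda,0)/(j+1)$. ∎

**Remark 4.5.** Suppose that $|\partial\Lambda|=0$. Then $\Lambda$ is transverse at almost every point, by Fubini's theorem. If, in addition, the image of $\sigma$ under $k\mapsto n(k)$ is absolutely continuous on the sphere, then polar coordinates show that $\Lambda$ is transverse at every point.

Some such condition is needed. Let $\Gamma$ be the product of a nontrivial arc and $\mathbb T$, so that $K$ acts on each row of $\mathbb Z^2$ separately. Suppose that $\partial\Lambda$ contains a segment of the first axis. We may then put the corresponding sites in $A_R$ or leave them out without affecting the limit shape. The two choices change $V(A_R,0)$ by an amount of order $1/R$.

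**Example 4.6.** A large distance from the site to the complement does not by itself force equidistribution. Let $d=1$ and $\Gamma:=[-\pi/2,\pi/2]$. Let the complement of $A$ consist of the odd integers $y$ with $|y|\ge R$. Then $QKQ=Q/2$, so $\nu_{A,0}$ is concentrated at $1/2$ by Lemma 2.1. Thus $S(A,0)/V(A,0)=4\log2\ne\pi^2/3$ for all $R$.

## §5. The Ends of the Spectrum

For $S$ and $\mathcal R$, the quotient $h(t)/(t(1-t))$ is unbounded, so Theorem 4.2 is not enough. The following estimate supplies the missing uniform integrability. It makes no assumption on the shape of $A$.

**Theorem 5.1.** *Let $R\ge1$ and $0<\tau\le1/4$. Suppose that $A$ contains every lattice point $y$ with $|y|<R$.*

*(i) If $\Gamma$ is regular, then*
$$\mu_{A,0}[\tau,1-\tau]\le\frac{C_\Gamma}R\,\log\frac1\tau .$$

*(ii) If $d\ge2$ and $\Gamma$ has finite perimeter, then*
$$\mu_{A,0}[\tau,1-\tau]\le\frac{C_d\operatorname{Per}(\Gamma)}R\;\tau^{-(1-1/d)}\Big(\log\frac1\tau\Big)^d .$$

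When $d=1$, a set of finite perimeter is a finite union of arcs up to a null set, so (i) applies.

We prove both parts by approximating indicators with trigonometric polynomials. For $G\subseteq\mathbb T^d$, let $G^{-\epsilon}$ be the closed set of those $k$ such that $k+a\in G$ whenever $|a|<\epsilon$.

**Lemma 5.2.** *There are constants $b$ and $C$, depending only on $d$, with the following property. Let $A$, $R$, $\tau$ be as in Theorem 5.1. Let $m\ge1$ be an integer and put $\epsilon:=bm/R$. Let $G_0,G_1\subseteq\mathbb T^d$ be disjoint sets of finite perimeter, and put $N:=\mathbb T^d\setminus(G_0^{-\epsilon}\cup G_1^{-\epsilon})$. Then*
$$\mu_{A,0}[\tau,1-\tau]\le C|N|+\frac C\tau\Big(|G_0\cap\Gamma|+|G_1\setminus\Gamma|+\frac{e^{-m}}R\big(\operatorname{Per}(G_0)+\operatorname{Per}(G_1)\big)\Big).$$

*Proof.* Let $\psi$ be the squared modulus of the Fourier transform of a smooth probability density supported in the ball of radius $1/2$ in $\mathbb R^d$. Then $\psi$ is a Schwartz function with $0\le\psi\le1=\psi(0)$, and its Fourier transform is supported in the unit ball. The Fourier transform of $u\mapsto\psi(u/m)^m$ is therefore supported in the unit ball as well.

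Choose $b$ so that $\psi(u)\le e^{-2}$ for $|u|\ge b$. Then
$$\int_{|u|\ge bm}|u|\,\psi(u/m)^m\,du\le m^{d+1}e^{-2(m-1)}\int|u|\,\psi(u)\,du\le Ce^{-m}.$$
Since $\psi$ is Lipschitz, $\psi(u/m)^m\ge1/2$ on a ball that does not depend on $m$. Hence the probability density $\varphi(a)$ on $\mathbb R^d$ that is proportional to $\psi(Ra/m)^m$ satisfies
$$\int_{|a|\ge\epsilon}|a|\,\varphi(a)\,da\le Ce^{-m}/R . \tag{5.1}$$
Its Fourier transform vanishes on $\{|y|\ge R\}$.

Define $f_0,f_1,f\in\ell^2(\mathbb Z^d)$ by
$$\widehat f_0:=\mathbf 1_{G_0^{-\epsilon}}*\varphi,\qquad\widehat f_1:=\mathbf 1_{G_1^{-\epsilon}}*\varphi,\qquad\widehat f:=\mathbf 1_N*\varphi,$$
where the indicators are regarded as periodic functions on $\mathbb R^d$. These three vectors are supported in $A$, their sum is $\delta_0$, and their transforms take values in $[0,1]$. Let $\mathsf E$ be the spectral projection of $K_A$ for $[\tau,1-\tau]$. Then
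$$\mu_{A,0}[\tau,1-\tau]=\|\mathsf E\delta_0\|^2\le3\big(\|f\|^2+\|\mathsf Ef_0\|^2+\|\mathsf Ef_1\|^2\big).$$

We have $\|f\|^2\le|N|$. Since $\tau\mathsf E\le K_A$ and $f_0$ is supported in $A$,
$$\tau\|\mathsf Ef_0\|^2\le\langle f_0,Kf_0\rangle\le\int_\Gamma\widehat f_0\le|G_0\cap\Gamma|+\int\big|(G_0^{-\epsilon}+a)\setminus G_0\big|\,\varphi(a)\,da .$$
The set in the last integral is empty when $|a|<\epsilon$. By (P1), its measure is always at most $|a|\operatorname{Per}(G_0)$. So (5.1) bounds the integral by $Ce^{-m}\operatorname{Per}(G_0)/R$.

The same argument, with $1-K$ in place of $K$, bounds $\tau\|\mathsf Ef_1\|^2$. ∎

*Proof of Theorem 5.1.* We apply Lemma 5.2 with $m:=\lceil\log(1/\tau)\rceil$, so that $e^{-m}\le\tau$.

For (i), take $G_1:=\Gamma$ and $G_0:=\mathbb T^d\setminus\Gamma$. Then $N$ lies within distance $\epsilon$ of $\partial\Gamma$. Thus $|N|\le C_\Gamma m/R$, and the result follows.

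For (ii), partition the torus into congruent cubes of side $\ell:=2\pi/\lceil R\rceil$. Let $\theta_D$ be the fraction of the cube $D$ filled by $\Gamma$. Let $G_0$ be the union of the cubes with $\theta_D<\tau$, and let $G_1$ be the union of those with $\theta_D>1-\tau$. Call the remaining cubes *mixed*. Write
$$p:=\operatorname{Per}(\Gamma)\,\tau^{-(1-1/d)} .$$

By (P4), there are at most $Cp\,\ell^{1-d}$ mixed cubes. Suppose that a cube of $G_0$ and a cube of $G_1$ share a face normal to the $i$th coordinate vector $\mathbf e_i$. This pair contributes at least $\ell^d/2$ to $|\Gamma\triangle(\Gamma+\ell\mathbf e_i)|$. By (P1), there are at most $2d\operatorname{Per}(\Gamma)\ell^{1-d}$ such pairs.

It follows that $\partial G_0\cup\partial G_1$ consists of at most $Cp\,\ell^{1-d}$ faces. In particular, $\operatorname{Per}(G_0)+\operatorname{Per}(G_1)\le Cp$. The set $N$ is covered by the mixed cubes and the $\epsilon$-neighborhoods of these faces, so $|N|\le Cp\,m^d/R$.

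Using (P4) once more, we get
$$|G_0\cap\Gamma|=\ell^d\sum_{D\subseteq G_0}\theta_D\le\ell^d\,\tau^{1/d}\sum_{D\subseteq G_0}\theta_D^{1-1/d}\le C\tau p/R .$$
The same bound holds for $|G_1\setminus\Gamma|$. Substituting these estimates in Lemma 5.2 gives (ii). ∎

**Example 5.3.** The power of $\tau$ in (ii) is optimal. Let $L\ge2$ be an integer, and let $\Gamma$ be the union of the cubes of side $2\pi\tau^{1/d}/L$ centered at the points of $(2\pi/L)\mathbb Z^d$. Then $K(x,y)=0$ unless $x-y\in L\mathbb Z^d$. For $R:=L/2$ and $A:=\{y\in\mathbb Z^d:|y|<R\}$, the matrix $K_A$ is therefore $\tau$ times the identity. Thus $\mu_{A,0}[\tau,1-\tau]=1$, while $\operatorname{Per}(\Gamma)/R=4d(2\pi)^{d-1}\tau^{1-1/d}$.

## §6. Contours

Let $\Gamma$ have finite perimeter. Call a continuous function $h$ on $[0,1]$ **admissible** if
$$|h(t)|\le C\,(t(1-t))^\alpha,$$
where either $\alpha>1-1/d$, or $\Gamma$ is regular and $\alpha>0$. The functions that define $V$ and $S$ are always admissible. The one that defines $\mathcal R$ is admissible when $\Gamma$ is regular.

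By translation invariance, the next theorem contains (1.2).

**Theorem 6.1.** *Let $\Gamma$ have finite perimeter and let $h$ be admissible. Let $A_R$ have limit shape $\Lambda$, where $0\in\Lambda$ and $\Lambda$ is transverse at $0$. Then*
$$\lim_{R\to\infty}R\,c_h(A_R,0)=I(h)\,W(\Lambda,0).$$

*Proof.* Write $\mu_R:=\mu_{A_R,0}$, and let $\tau:=2^{-J}$ with $J\ge2$. By Theorem 4.2,
$$R\int_{[\tau,1-\tau]}h\,d\mu_R\longrightarrow W(\Lambda,0)\int_\tau^{1-\tau}\frac{h(t)}{t(1-t)}\,dt .$$
Since $h(0)=h(1)=0$, the rest of $R\,c_h(A_R,0)$ is bounded in absolute value by
$$C\sum_{j\ge J}2^{-j\alpha}\,R\,\mu_R\big[2^{-j-1},\,1-2^{-j-1}\big]. \tag{6.1}$$
For some $r>0$ and all large $R$, the set $A_R$ contains the lattice points with $|y|<rR$. By Theorem 5.1, the $j$th term of (6.1) is at most $Cj\,2^{-j\alpha}$ in the regular case, and at most $Cj^d\,2^{-j(\alpha-1+1/d)}$ in general. Thus (6.1) tends to $0$ as $J\to\infty$, uniformly in large $R$. ∎

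For convex regions, no fixed shape or scaling is needed.

**Theorem 6.2.** *Let $\Gamma$ have finite perimeter and let $h$ be admissible. For every $\epsilon>0$, there is an $R_0$ with the following property. If $\Omega\subsetneq\mathbb R^d$ is open and convex, $x\in\Omega\cap\mathbb Z^d$, and $R:=\operatorname{dist}(x,\partial\Omega)\ge R_0$, then*
$$\big|c_h(\Omega\cap\mathbb Z^d,x)-I(h)\,W(\Omega,x)\big|\le\epsilon/R .$$

*Proof.* Otherwise, there are counterexamples $\Omega_i$ with $x=0$ and $R_i\to\infty$. Let $\gamma_i$ be the Minkowski functional of $\Omega_i/R_i$, so that $\Omega_i/R_i=\{\gamma_i<1\}$. Since this set contains the open unit ball, $\gamma_i$ is $1$-Lipschitz. After passing to a subsequence, we may assume that $\gamma_i\to\gamma$ locally uniformly.

Put $\Lambda:=\{\gamma<1\}$. By homogeneity, $\partial\Lambda=\{\gamma=1\}$, and each line through $0$ meets this set at most twice. Thus $\Lambda$ is transverse at $0$. The sets $\Omega_i\cap\mathbb Z^d$ have limit shape $\Lambda$ along the sequence $R_i$. Moreover,
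$$R_i\,W(\Omega_i,0)=\frac1{(2\pi)^{d+1}}\int_{\partial^*\Gamma}\big(\gamma_i(n)+\gamma_i(-n)\big)\,d\sigma\longrightarrow W(\Lambda,0).$$
This contradicts Theorem 6.1. ∎

Examples 1.1–1.3 follow by evaluating $W$.

Call $\Gamma$ **nondegenerate** if $\int_{\partial^*\Gamma}|n\cdot v|\,d\sigma>0$ for every unit vector $v$. This excludes only those $\Gamma$ that are invariant, up to null sets, under a whole line of translations.

**Corollary 6.3.** *Let $\Gamma$ be nondegenerate and of finite perimeter, and let $h$ be admissible. Let $A=\Omega\cap\mathbb Z^d$, where $\Omega\subsetneq\mathbb R^d$ is open and convex. Then, uniformly in $\Omega$ and $x\in A$,*
$$\frac{c_h(A,x)}{V(A,x)}\longrightarrow I(h)\qquad\text{as }\operatorname{dist}(x,\partial\Omega)\to\infty .$$
*In particular, $S/V\to\pi^2/3$. If $\Gamma$ is regular, then also $\mathcal R/V\to\pi$, and $\mathcal R(A,x)$ has exact order $1/\operatorname{dist}(x,\partial\Omega)$.*

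*Proof.* Let $x+Rv$ be a point of $\partial\Omega$ nearest to $x$, where $|v|=1$. Then $\Omega$ contains the open ball of radius $R$ about $x$ and lies in the half-space $\{y:(y-x)\cdot v<R\}$. Hence
$$\frac1R\int_{\partial^*\Gamma}|n\cdot v|\,d\sigma\le(2\pi)^{d+1}\,W(\Omega,x)\le\frac{2\operatorname{Per}(\Gamma)}R .$$
The integral on the left is bounded away from $0$, by compactness of the sphere. Now apply Theorem 6.2 to $h$ and to $t(1-t)$. ∎

The same ratios hold for nonconvex limit shapes, by Theorem 6.1, whenever $W(\Lambda,0)>0$. This is automatic if $\Lambda$ is bounded and $0<|\Gamma|<(2\pi)^d$.

Finite perimeter is exactly the condition for decay at the rate $1/R$.

**Proposition 6.4.** *Let $\Gamma$ be any measurable set, and let $B_R:=\{y\in\mathbb Z^d:|y|<R\}$. Then $\sup_{R\ge1}R\,S(B_R,0)<\infty$ iff $\Gamma$ has finite perimeter.*

*Proof.* If the perimeter is finite, the bound follows from Theorem 5.1, applied with $\tau=1/4$ and to the terms of (6.1) with $J=2$.

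Conversely, suppose that the supremum is finite. Since $V\le S$, Lemma 2.1 gives $\sum_{|y|\ge R}|K(y,0)|^2\le C/R$ for $R\ge1$. By Parseval's identity and summation over dyadic shells,
$$\frac{|\Gamma\triangle(\Gamma+a)|}{(2\pi)^d}=\sum_y|K(y,0)|^2\,|e^{ia\cdot y}-1|^2\le C\sum_{j\ge0}2^{-j}\min\big(1,4^j|a|^2\big)\le C'|a| .$$
By (P1), $\Gamma$ has finite perimeter. ∎

**Remark 6.5.** At depth $\ell$ in a half-space with unit normal $v$, Theorem 6.2 gives
$$S=\frac1{12\,(2\pi)^{d-1}\,\ell}\int_{\partial^*\Gamma}|n\cdot v|\,d\sigma+o(1/\ell).$$
Summing over $\ell\le L$ gives $\log L$ times Widom's coefficient per unit area of the boundary. So the pointwise formula is consistent with the known trace formula.

**Remark 6.6.** The one-particle entanglement Hamiltonian is $\log\big((1-K_A)K_A^{-1}\big)$. In its energy variable $E=\log((1-t)/t)$, the measure $dt/(t(1-t))$ becomes Lebesgue measure. Theorem 4.2 thus says that the local density of entanglement energies is asymptotically the constant $W/R$, in the weak sense on each bounded interval.

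## §7. Boundary Fields

The occupation variables of the Fermi gas form the determinantal process $\eta\in\{0,1\}^{\mathbb Z^d}$ with kernel $K$. For finite $F$, it satisfies
$$\mathbf E\Big[\prod_{y\in F}z_y^{\eta(y)}\Big]=\det\big(1+\operatorname{diag}(z_y-1)\,K_F\big); \tag{7.1}$$
see Soshnikov (2000). Write $N_F:=\sum_{y\in F}\eta(y)$. We impose a chemical potential $\beta\in\mathbb R$ outside $A$ and measure its effect at $0\in A$ by
$$p_\beta(A):=\lim_{F\uparrow\mathbb Z^d\setminus A}\frac{\mathbf E\big[\eta(0)\,e^{\beta N_F}\big]}{\mathbf E\big[e^{\beta N_F}\big]} .$$
To leading order in $1/R$, the response is exactly linear in $\beta$, even when $\beta$ is large.

**Corollary 7.1.** *The limit $p_\beta(A)$ exists. Under the hypotheses of Theorem 4.2, for every $\beta\in\mathbb R$,*
$$\lim_{R\to\infty}R\,\big(p_\beta(A_R)-K(0,0)\big)=-\beta\,W(\Lambda,0).$$

*Proof.* Put $\zeta:=e^\beta-1>-1$ and $u_F:=\mathbf 1_FK\delta_0$. Apply (7.1) to $F\cup\{0\}$, take a Schur complement, and differentiate in $z_0$. This shows that the quotient defining $p_\beta(A)$ equals
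$$K(0,0)-\zeta\,\big\langle u_F,\,(1+\zeta\,\mathbf 1_FK\mathbf 1_F)^{-1}u_F\big\rangle .$$
The inverses are uniformly bounded and converge strongly as $F\uparrow\mathbb Z^d\setminus A$. By Lemma 2.1,
$$p_\beta(A)=K(0,0)-\int\frac{\zeta}{1+\zeta(1-t)}\,d\nu_{A,0}(t).$$
The integrand is continuous on $[0,1]$, and its integral against Lebesgue measure is $\log(1+\zeta)=\beta$. The result follows from Theorem 4.2. ∎

## §8. Open Questions

**Question 8.1.** Our proof gives no rate of convergence. What is the next term in (1.2) when $\partial\Gamma$ and $\partial\Lambda$ are smooth and strictly convex?

**Question 8.2.** Does Theorem 6.1 hold at the exponent $\alpha=1-1/d$ for every $\Gamma$ of finite perimeter when $d\ge2$? For $d=2$, this would remove the regularity assumption from our result on $\mathcal R$.

**Question 8.3.** For diffusive metals, Divi, Lessa, and Wang (2026) find that $\mathcal R$ decays as the inverse square of the distance. Is there an analogue of Theorem 4.2 in that setting?

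**Question 8.4.** Our results concern the Fermi sea before any dephasing. Sarma (2026) predicts that complete dephasing in the site basis produces long-range strong-to-weak order. Can this be proved for the Fermi sea of Example 1.3?
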